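\documentclass[10pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm,titlesec}
\titleformat{\section}[block]{\sc\large\filcenter}{\S\thesection.}{.5em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{subsec}[theorem]{\S\hspace{-0.03in}}
\def\g{\mathfrak{g}}
\def\T{\mathcal{T}}
\def\V{\mathcal{V}}
\def\W{\mathcal{W}}
\def\D{\mathcal{D}^{\mathrm{ch}}}
\def\d{\partial}
\def\Tr{\mathrm{Tr}\,}
\newcommand{\ip}[1]{\langle #1\rangle}

\begin{document}

\begin{center}
{\large\bf FORMAL LOOP GROUP ACTIONS ON CHIRAL DIFFERENTIAL OPERATORS:}\\[0.05in]
{\large\bf A PROOF BY SPLITTINGS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
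Cheung showed that the equivariant first Pontrjagin class governs the lifting of a compact group action on a manifold to a formal loop group action on chiral differential operators (CDOs). We give a short proof that starts from the local definition of CDOs and uses neither their transformation laws nor their global classification. The tool is a class of splittings of the weight-one component. These form an affine space over the $2$-forms, so they can be glued and averaged. As an application we also recover CDOs on the base of a principal bundle by semi-infinite cohomology.
\end{abstract}

\section{Introduction}

A sheaf of \emph{chiral differential operators (CDOs)} is a sheaf of vertex algebras that looks like a $\beta\gamma$-system in each chart. Gorbounov, Malikov and Schechtman found that the obstruction to its existence is essentially the first Pontrjagin class \cite{GMS2}; see also \cite{Bressler}. The main theorem of Cheung's paper \cite[Theorem 3.11]{C} is the equivariant counterpart of this fact for smooth manifolds.

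Cheung's proof rests on the global description of CDOs and their conformal vectors in \cite[Theorem 2.8]{C0}. That description is obtained by computing coordinate changes and solving the resulting \v Cech equations. One then checks the equations for a map of vertex algebroids, exponentiates the zero modes, and tests integrability on tori. In this paper these steps are replaced by a symmetry argument and an average over the group.

\begin{subsec}
{\bf Overview of the paper.}
In \S\ref{sec.split} we fix a connection $\nabla$ and single out certain ways of lifting vector fields to weight one, by prescribing \emph{only their pairing}. The rest of the structure is then forced. The undetermined part of the bracket is totally skew, hence a $3$-form, and this form can be read off on coordinate vector fields. Conformal vectors glue because the difference of two local candidates is central.

Let a compact connected Lie group $G$ act on a manifold $P$, and let $\lambda$ be an invariant symmetric bilinear form on its Lie algebra, with characteristic class $\lambda(P)\in H^4_G(P)$. In \S\ref{sec.action} we prove the following.

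\medskip\noindent
{\bf Theorem \ref{main}.}
{\it The $G$-action lifts to a formal loop group action of level $\lambda$ on an algebra of CDOs on $P$ if and only if
\[ 8\pi^2p_1(P)_G=\lambda(P). \]
Every algebra of CDOs on $P$ has a conformal vector for which all such lifts are primary.}

\medskip\noindent
The algebra is part of what is being sought. The wording in \cite{C} suggests that it may be fixed beforehand, but that reading is false (Example \ref{SU2}). The full statement of Theorem \ref{main} includes the exact criterion for a fixed algebra, and the description of lifts by Cartan cochains.

\S\ref{sec.base} is not needed for the main theorem. It applies the same splittings to the construction of CDOs by semi-infinite cohomology in \cite[\S6]{C}.
\end{subsec}

\begin{subsec}
{\bf Earlier work.}
The model for \S\ref{sec.split} is \v Severa's classification of exact Courant algebroids by isotropic splittings \cite{Severa}. The relation between Courant and vertex algebroids is developed by Bressler \cite{Bressler}. Averaging a splitting to obtain a Cartan cochain is the method of Bursztyn, Cavalcanti and Gualtieri in the Courant case \cite[\S2.2]{BCG}. The formulas (\ref{pair})--(\ref{bracket}) and (\ref{product}), the characterization of conformal vectors by $L_1$, and equation (\ref{cartan}) all occur in some form in \cite{C0,C}. Our contribution is the shorter route to them. In \S\ref{sec.base}, the reduction to a trivial bundle follows \cite{GMS4}, and the homotopy $\gamma$ is the one used in \cite[\S6]{C}.
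\end{subsec}

\begin{subsec}
{\bf Notations and conventions.}
Functions, forms, vector fields and cohomology are complex. We write $\T$ for the sheaf of vector fields and sum over repeated indices. Vertex algebras are graded by nonnegative weights, $T$ is the translation operator, and the mode $u_n$ lowers weight by $n$. Sheaves are treated one weight at a time. Isomorphisms between sheaves of CDOs on the same manifold are the identity on functions.
\end{subsec}

\section{CDOs and Their Splittings}\label{sec.split}

This section derives what we need about CDOs from their local model.

\begin{subsec}\label{local}
{\bf The local model.}
We use the following standard properties of the smooth $\beta\gamma$-system $\D$ on $\mathbb R^d$, with coordinates $x^i$. See \cite{GMS2} and, for the smooth setting, \cite[\S2.1, Proposition 2.2 and the first appendix]{C0}.
\begin{itemize}
\item[(L1)] $\D_0=C^\infty$ and $\D_1=\Omega^1\oplus s\T$, where $f\,dg=f_0Tg$, $sX=(s\d_i)_{-1}X^i$ and $(sX)_0f=Xf$. Writing $\d X$ for the matrix $(\d_jX^i)$, we have
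\[ (sX)_1sY=-\Tr(\d X\,\d Y),\qquad (s\d_i)_0s\d_j=0. \]
\item[(L2)] On each open set, $\D$ is freely generated by its part of weight $\le1$. That is, this part generates, and a graded linear map from it to a vertex algebra extends to a homomorphism if it respects the vacuum, $T$ and all products, as far as these stay in weights $\le1$.
\item[(L3)] For any function $f$, the vector $\nu=(s\d_i)_{-1}dx^i-\frac12T\,df$ is conformal of central charge $2d$, and $\nu_1(\alpha+sX)=\d_iX^i+Xf$ for $\alpha\in\Omega^1$.
\end{itemize}
A \emph{sheaf of CDOs} on a manifold $P$ is a sheaf of vertex algebras $\V$ with $\V_0=C^\infty$ that is isomorphic to $\D$ in suitable charts. We call $\V(P)$ an \emph{algebra of CDOs}.

We also recall the PBW theorem (\cite[Theorem 9.18]{GMS2}, and the appendix just cited). Each $\V_k$ has a finite filtration whose quotients are sheaves of tensor fields. Given lifts to $\V_1$ of a frame of vector fields, and the dual $1$-forms, every section is uniquely a sum of ordered monomials in their negative modes applied to functions. Before \S\ref{sec.base} this serves only to give $\V(P)_k$ its $C^\infty$-topology, in which the products are continuous.
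\end{subsec}

\begin{subsec}
{\bf The component of weight one.}
For any sheaf of CDOs, (L1) gives an exact sequence
\[ 0\to\Omega^1\to\V_1\xrightarrow{\ \pi\ }\T\to0,\qquad (\pi u)f=u_0f. \]
Put $\ip{u,v}=u_1v$, a symmetric pairing on $\V_1$. If $X=\pi u$ and $\alpha\in\Omega^1$, then $\ip{u,\alpha}=\alpha(X)$, $u_0\alpha=L_X\alpha$ and $\pi(u_0v)=[X,\pi v]$. The first of these shows that the pairing is nondegenerate. Skew-symmetry and the derivation property of $u_0$ read
\begin{equation}\label{sym}
u_0v+v_0u=d\ip{u,v},\qquad X\ip{v,w}=\ip{u_0v,w}+\ip{v,u_0w}.
\end{equation}
In particular $\alpha_0u=-\iota_Xd\alpha$.
\end{subsec}

{\it Preparation.}
Fix a connection $\nabla$ on $TP$, with curvature $R$. For vector fields $X,Y$ define endomorphisms of $TP$ by
\[ m_X=\nabla_X-L_X,\qquad K_X(Y)=[L_X,\nabla_Y]-\nabla_{[X,Y]}. \]
Thus $K_X$ is the Lie derivative of $\nabla$ along $X$. Substituting $\nabla_Y=L_Y+m_Y$, or else $L_X=\nabla_X-m_X$, gives
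\begin{equation}\label{K}
K_X(Y)=L_Xm_Y-m_{[X,Y]}=\nabla_Ym_X+R(X,Y).
\end{equation}

\begin{defn}
A {\bf $\nabla$-splitting} of $\V$ is a $\mathbb C$-linear map $\sigma:\T\to\V_1$ with $\pi\sigma=\mathrm{id}$ and
\begin{equation}\label{pair}
\ip{\sigma X,\sigma Y}=-\Tr(m_Xm_Y).
\end{equation}
For a $2$-form $\beta$, we write $\sigma+\beta$ for $X\mapsto\sigma X+\iota_X\beta$.
\end{defn}

\begin{lemma}\label{affine}
The $\nabla$-splittings of $\V$ form a nonempty affine space over $\Omega^2(P)$.
\end{lemma}

\begin{proof}
Adding a $\mathbb C$-linear map $b:\T\to\Omega^1$ to $\sigma$ preserves (\ref{pair}) exactly when $b(X)(Y)$ is skew. This expression is $C^\infty$-linear in $Y$, so it is then a $2$-form. In a chart where $\nabla=d+\Gamma$ we have $m_X=\d X+\Gamma(X)$. By (L1),
\begin{equation}\label{chart}
\sigma X=sX-\Tr\big((\d X+\tfrac12\Gamma(X))\,\Gamma\big)
\end{equation}
is a $\nabla$-splitting there. So the local $\nabla$-splittings form a torsor under the fine sheaf $\Omega^2$, and such a torsor has a global section.
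\end{proof}

{\it Remark.}
The first step also applies to a $\nabla$-splitting given only on global vector fields. It differs from a sheaf map by a $2$-form, so the two notions agree.

\begin{prop}\label{threeform}
Each $\nabla$-splitting $\sigma$ determines a $3$-form $H$ such that
\begin{equation}\label{bracket}
(\sigma X)_0\sigma Y=\sigma[X,Y]-\Tr(K_Xm_Y)+\iota_Y\big(\Tr(m_XR)-\tfrac12\iota_XH\big).
\end{equation}
The $3$-form of $\sigma+\beta$ is $H-2d\beta$, and $dH=\Tr(R\wedge R)$.
\end{prop}

\begin{proof}
Let $c(X,Y,Z)$ be the value on $Z$ of the $1$-form $(\sigma X)_0\sigma Y-\sigma[X,Y]$. Equation (\ref{bracket}) amounts to the definition
\begin{equation}\label{defH}
-\tfrac12H(X,Y,Z)=c(X,Y,Z)+\Tr\big(K_X(Z)m_Y-m_XR(Y,Z)\big).
\end{equation}
By (\ref{sym}), (\ref{pair}) and the first expression in (\ref{K}),
\begin{align*}
c(X,Y,Z)+c(X,Z,Y)&=-\Tr\big(K_X(Z)m_Y+K_X(Y)m_Z\big),\\
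c(X,Y,Z)+c(Y,X,Z)&=-\Tr\big((\nabla_Zm_X)m_Y+(\nabla_Zm_Y)m_X\big).
\end{align*}
The first line says that $H$ is skew in $Y,Z$. Since $K_X(Z)=\nabla_Zm_X+R(X,Z)$, the second says that it is skew in $X,Y$. Being $C^\infty$-linear in $Z$, it is a $3$-form.

Passing to $\sigma+\beta$ changes $c(X,Y,-)$ by
\[ L_X\iota_Y\beta-\iota_Yd\iota_X\beta-\iota_{[X,Y]}\beta=\iota_Y\iota_Xd\beta, \]
and so changes $H$ by $-2d\beta$. We may therefore compute $dH$ using the splitting (\ref{chart}). On coordinate vector fields, $m_{\d_i}=\Gamma_i$, $K_{\d_i}=\d_i\Gamma$ and $\sigma\d_i=s\d_i+\eta_{ij}dx^j$, where $\eta_{ij}=-\frac12\Tr(\Gamma_i\Gamma_j)$. Hence
\[ c(\d_i,\d_j,\d_k)=\d_i\eta_{jk}-\d_j\eta_{ik}+\d_k\eta_{ij}. \]
Evaluate (\ref{defH}) on $\d_i,\d_j,\d_k$, multiply by $dx^i\wedge dx^j\wedge dx^k$ and sum. The term $c$ drops out because $\eta$ is symmetric, leaving
\[ H=\tfrac13\Tr(\Gamma\wedge d\Gamma+2\,\Gamma\wedge R)
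=\Tr(\Gamma\wedge d\Gamma+\tfrac23\,\Gamma\wedge\Gamma\wedge\Gamma). \]
This is the Chern--Simons form, whose differential is $\Tr(R\wedge R)$.
\end{proof}

\begin{prop}\label{rigid}
If $dH=\Tr(R\wedge R)$, there is a sheaf of CDOs with a $\nabla$-splitting whose $3$-form is $H$. This pair $(\D_{\nabla,H},\sigma)$ is unique up to unique isomorphism.
\end{prop}

\begin{proof}
Let $(\V,\sigma)$ be such a pair. For $w\in\V_1$, the commutator formula gives
\[ \ip{w,(\sigma X)_{-1}f}=[w_1,(\sigma X)_{-1}]f=[\pi w,X]f+f\ip{w,\sigma X}. \]
Since $m_{fX}=fm_X+X\otimes df$, pairing $w$ with $\sigma(fX)+df\circ\nabla X$ gives the same result. Hence
\begin{equation}\label{product}
(\sigma X)_{-1}f=\sigma(fX)+df\circ\nabla X.
\end{equation}
With (\ref{pair}), (\ref{bracket}) and skew-symmetry, this expresses all products in weights $\le1$ in terms of $\nabla$ and $H$. For a second pair $(\V',\sigma')$, the map $\alpha+\sigma X\mapsto\alpha+\sigma'X$ thus extends uniquely to an isomorphism, in charts by (L2) and hence globally.

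On a coordinate ball, the $3$-form of (\ref{chart}) differs from $H$ by an exact form, which we remove by changing the splitting. So pairs exist locally. By uniqueness they glue.
\end{proof}

{\it Remark.}
By (\ref{K}), formulas (\ref{pair}), (\ref{bracket}) and (\ref{product}) are the ones that define $\D_{P,\nabla,H}$ in \cite{C}, so the two sheaves coincide.

\begin{lemma}\label{conformal}
For any positive density $\mu$ on $P$, every algebra of CDOs $\V(P)$ has a conformal vector $\nu$ of central charge $2\dim P$ with $\nu_1u=\mathrm{div}_\mu(\pi u)$ for $u\in\V_1$.
\end{lemma}

\begin{proof}
In a chart where $\mu=e^f|dx|$, (L3) supplies such a vector. Let $\delta$ be the difference of two of them on an overlap. Then $\delta_{-1}=T-T=0$ and $\delta_0=L_0-L_0=0$, while $\delta_1$ kills $\V_1$. For reasons of weight, every $\delta_n$ with $n\ge-1$ therefore kills $\V_0\oplus\V_1$. So the field of $\delta$ commutes with the generating fields, and hence with all fields. In particular $0=[L_0,\delta_{-2}]\mathbf 1=2\delta$. The local vectors thus glue.
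\end{proof}

\section{Lifting Group Actions to CDOs}\label{sec.action}

In this section we apply (\ref{bracket}) to vector fields that preserve the connection.

\begin{subsec}
{\bf Setting: a $G$-manifold.}
Let $G$ be a compact connected Lie group with Lie algebra $\g$, acting smoothly on the right of $P$. Write $A^P$ for the vector field of $A\in\g$, and fix an invariant symmetric bilinear form $\lambda$ on $\g$. Take $\nabla$ to be $G$-invariant, so that $K_{A^P}=0$, and abbreviate $m_{A^P}$ to $m_A$.

The Cartan complex computes $H^*_G(P)$ \cite{GS}. It consists of the equivariant polynomial maps $\xi:\g\to\Omega^*(P)$, with differential $(d_G\xi)_A=(d-\iota_{A^P})\xi_A$. Its elements of degree $3$ can be written $H-2h$, with $H$ an invariant $3$-form and $h:\g\to\Omega^1(P)$ linear and equivariant. The cocycle $A\mapsto\lambda(A,A)$ represents $\lambda(P)$. By equivariant Chern--Weil theory \cite[\S7.1]{BGV}, the cocycle $A\mapsto\Tr(R-m_A)^2$ represents $-8\pi^2p_1(P)_G$. So $8\pi^2p_1(P)_G=\lambda(P)$ means exactly that some Cartan cochain $H-2h$ satisfies
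\begin{equation}\label{cartan}
(d-\iota_{A^P})(H-2h_A)=\Tr(R-m_A)^2+\lambda(A,A),\qquad A\in\g.
\end{equation}
\end{subsec}

\begin{defn}
A {\bf lift of level $\lambda$} to $\V(P)$ is a linear map $J:\g\to\V(P)_1$ with
\[ \pi J_A=A^P,\qquad J_{A,0}J_B=J_{[A,B]},\qquad \ip{J_A,J_B}=\lambda(A,B), \]
whose zero modes integrate to a smooth action of $G$ by automorphisms of $\V(P)$. It is {\bf primary} for a conformal vector $\nu$ if $\nu_nJ_A=0$ for all $A$ and all $n>0$.
\end{defn}

The last two displayed equations say that $J$ extends to a homomorphism from the affine vertex algebra $V_\lambda(\g)$. A lift is thus a formal loop group action, or inner $(\hat\g_\lambda,G)$-action, in the sense of \cite{C}.

\begin{lemma}\label{key}
Let $\sigma$ be a $\nabla$-splitting with $3$-form $H$, let $h:\g\to\Omega^1(P)$ be linear, and put $J_A=\sigma A^P+h_A$. Then (\ref{cartan}) holds if and only if, for all $A,B\in\g$ and $Y\in\T$,
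\begin{equation}\label{moment}
J_{A,0}\,\sigma Y=\sigma[A^P,Y],\qquad \ip{J_A,J_B}=\lambda(A,B).
\end{equation}
\end{lemma}

\begin{proof}
Since $K_{A^P}=0$, equations (\ref{bracket}) and (\ref{pair}) give
\begin{align*}
J_{A,0}\,\sigma Y-\sigma[A^P,Y]&=\iota_Y\big(\Tr(m_AR)-\tfrac12\iota_{A^P}H-dh_A\big),\\
\ip{J_A,J_A}&=2h_A(A^P)-\Tr m_A^2.
\end{align*}
So the two conditions in (\ref{moment}) are the components of (\ref{cartan}) in $\Omega^2$ and $\Omega^0$. The component in $\Omega^4$ holds by Proposition \ref{threeform}.
\end{proof}

\begin{theorem}\label{main}
(a) Some algebra of CDOs on $P$ admits a lift of level $\lambda$ if and only if $8\pi^2p_1(P)_G=\lambda(P)$.

(b) For a given invariant $H$ with $dH=\Tr(R\wedge R)$, the algebra $\D_{\nabla,H}(P)$ admits such a lift if and only if (\ref{cartan}) has an equivariant solution $h$. Each solution gives a lift $J_A=\sigma A^P+h_A$, and every lift has this form after an automorphism of $\D_{\nabla,H}$.

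(c) Every algebra of CDOs on $P$ has a conformal vector for which all lifts are primary.
\end{theorem}

\begin{proof}
We prove (a) and (b) together.

{\it From a lift to a cochain.}
Let $J$ be a lift to $\V(P)$ and $\sigma$ any $\nabla$-splitting. As $\nabla$ is invariant, $G$ acts on the affine space of Lemma \ref{affine} by $\sigma\mapsto g\sigma g^{-1}$. The average
\[ \bar\sigma=\int_Gg\sigma g^{-1}\,dg \]
is an equivariant $\nabla$-splitting, so its $3$-form $\bar H$ is invariant. The map $J$ is equivariant because $J_{A,0}J_B=J_{[A,B]}$ and $G$ is connected. Hence $h_A=J_A-\bar\sigma A^P$ is equivariant too. Differentiating the equivariance of $\bar\sigma$ gives the first equation of (\ref{moment}), and the second holds by assumption. By Lemma \ref{key}, the Cartan cochain $\bar H-2h$ solves (\ref{cartan}).

If the $3$-form $H$ of $\sigma$ is already invariant, then every $g\sigma g^{-1}$ has $3$-form $H$. The $3$-form depends affinely on the splitting, so $\bar H=H$. By Proposition \ref{rigid}, an automorphism of $\V$ then carries $\bar\sigma$ to $\sigma$.

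{\it From a cochain to a lift.}
Let a Cartan cochain $H-2h$ solve (\ref{cartan}). Then $dH=\Tr(R\wedge R)$, so we have the pair $(\D_{\nabla,H},\sigma)$. Since $G$ preserves $\nabla$ and $H$, the uniqueness in Proposition \ref{rigid} makes $G$ act on this pair. In weights $\le1$ it is the usual action on functions, $1$-forms and vector fields. These generate locally, so the action is smooth in every weight.

Put $J_A=\sigma A^P+h_A$. By Lemma \ref{key}, $J_{A,0}$ agrees in weights $\le1$ with the infinitesimal action of $A$. Both are derivations of the sheaf, so they agree in all weights. The equivariance of $J$ now gives $J_{A,0}J_B=J_{[A,B]}$, and (\ref{moment}) gives the level.

(c) Apply Lemma \ref{conformal} to a $G$-invariant density $\mu$. Then $\nu_1J_A=\mathrm{div}_\mu A^P=0$ for any lift, and $\nu_nJ_A=0$ for $n\ge2$ by weight.
\end{proof}

\begin{example}\label{SU2}
{\bf The algebra depends on the level.}
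Let $G=SU(2)$ act on $P=G$ by right multiplication. Then $H^4_G(P)=0$, so every level occurs on some algebra. Now fix $H$, and suppose that $(h,\lambda)$ and $(h',\lambda')$ both solve (\ref{cartan}). For each $A$, the form $h_A-h'_A$ is closed, hence equal to some $df$, and $2A^Pf=(\lambda-\lambda')(A,A)$. Integrating over $G$ gives $\lambda=\lambda'$. So a fixed $\D_{\nabla,H}(P)$ admits at most one level; compare \cite[Example 3.12]{C}.
\end{example}

\section{Application: CDOs on the Base of a Principal Bundle}\label{sec.base}

For a free action, a suitable splitting puts every lift into a standard local form. This makes its semi-infinite cohomology easy to compute.

\begin{subsec}
{\bf Setting: a principal bundle.}
Let $p:P\to M$ be a principal $G$-bundle and $\kappa$ the Killing form. Let $\V$ be a sheaf of CDOs on $P$ with a lift $J$ of level $-\kappa$. By the proof of Theorem \ref{main}, $G$ acts on the sheaf $\V$, so $J$ restricts to a lift over every invariant open set.

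Choose a basis $t_a$ of $\g$ with $[t_b,t_c]=C^a_{bc}t_a$, and write $J_a$ for $J_{t_a}$. Let $\Lambda$ be the ghost vertex superalgebra. It has odd generators $\phi^a$ of weight $0$ and degree $1$, and $\psi_a$ of weight $1$ and degree $-1$, with $[\psi_{a,m},\phi^b_n]=\delta_a^b\delta_{m+n,0}$. Its conformal vector is $-\psi_{a,-1}T\phi^a$. At level $-\kappa$ the derivation
\[ Q=\big(\phi^aJ_a-\tfrac12C^a_{bc}\phi^b\phi^c\psi_a\big)_0 \]
of $\Lambda\otimes\V(P)$ has square zero, and its cohomology is the semi-infinite cohomology of $\V(P)$ \cite{Feigin}.
\end{subsec}

\begin{lemma}\label{reduce}
Let $U\subset M$ be a coordinate ball, and identify $p^{-1}U$ with $U\times G$. For every open $U'\subset U$, the cohomology of $\Lambda\otimes\V(p^{-1}U')$ vanishes in negative degrees and is $\D(U')$ in degree zero, compatibly with restriction.
\end{lemma}

\begin{proof}
{\it A standard splitting.}
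On $U\times G$, let $\nabla$ be the flat invariant connection with parallel frame $\d_i,t_a^P$, and let $dx^i,\theta^a$ be the dual frame. Then $\Tr m_A^2=\kappa(A,A)$, so the right side of (\ref{cartan}) is zero. Take an equivariant $\nabla$-splitting $\sigma$ and put $h_a=J_a-\sigma t_a^P$. By (\ref{cartan}), $h_a(t_b^P)$ is skew. Adding to $\sigma$ the invariant form $\theta^a\wedge h_a-\frac12h_a(t_b^P)\theta^a\wedge\theta^b$ therefore makes $h=0$. Now (\ref{cartan}) says that $H$ is closed and basic, so adding a $2$-form from $U$ also makes $H=0$.

By (\ref{pair}) and (\ref{bracket}), the fields of $\sigma\d_i,dx^i$ commute with those of $J_a=\sigma t_a^P$ and $\theta^a$. For $X\in\T(U')$ we have $m_X=\d X$. So (\ref{pair}), (\ref{bracket}), (\ref{product}) and (L2) show that $sX\mapsto\sigma X$ extends to a homomorphism $\D(U')\to\V(p^{-1}U')$.

{\it A homotopy.}
Put $\gamma=\psi_a\otimes\theta^a$ and $\omega=J_{a,-1}\theta^a$. We have
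\[ Q\psi_a=J_a-C^c_{ab}\phi^b\psi_c,\qquad Q\theta^a=T\phi^a-C^a_{bc}\phi^b\theta^c. \]
The cubic terms in $Q\gamma$ cancel, leaving $Q\gamma=\omega-\psi_{a,-1}T\phi^a$.

For $y=J_B$ and $y=\theta^b$ we claim that $y_0\omega=y_2\omega=0$ and $y_1\omega=y$. Indeed, $\omega$ is $G$-invariant, and the commutator formula gives
\begin{gather*}
J_{B,1}\omega=L_{[B,t_a]^P}\theta^a-\kappa(B,t_a)\theta^a+J_B=J_B,\qquad
J_{B,2}\omega=\Tr\mathrm{ad}\,B=0,\\
\theta^b_0\omega=C^b_{ac}\theta^c_{-1}\theta^a=0,\qquad
\theta^b_1\omega=\theta^b,\qquad \theta^b_2\omega=0.
\end{gather*}
Hence $[\omega_0,y_n]=-ny_n$. Moreover $\omega_0$ kills functions and commutes with the modes of $\sigma\d_i$ and $dx^i$. So $N=[Q,\gamma_0]=(Q\gamma)_0$ is diagonal on PBW monomials: it counts the weight carried by $\Lambda$ and by the modes of $J_a$ and $\theta^a$.

The cohomology is therefore that of $\ker N=\wedge^*\g^\vee\otimes W$, where $W$ is spanned by monomials in the modes of $\sigma\d_i,dx^i$ applied to $C^\infty(U'\times G)$. This complex has no negative degrees, and $Qw=\phi^a\otimes J_{a,0}w$ for $w\in W$. Its zeroth cohomology is $W^G$, onto which $\D(U')$ maps bijectively by PBW.
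\end{proof}

\begin{theorem}
$H^0(\Lambda\otimes\V(P),Q)$ is an algebra of CDOs on $M$. For any fixed principal bundle $p$, every algebra of CDOs on $M$ is isomorphic to one obtained from some $(\V,J)$.
\end{theorem}

\begin{proof}
By Lemma \ref{reduce}, the complex of sheaves $\Lambda\otimes p_*\V$ is exact in negative degrees, and its zeroth cohomology sheaf $\W$ is a sheaf of CDOs. In each weight the complex is bounded, and its terms are soft by the PBW filtration. The sheaf of coboundaries in degree zero is then soft as well. Hence $\W(M)=H^0(\Lambda\otimes\V(P),Q)$.

Let $\W'$ be any sheaf of CDOs on $M$. Then $p_1(M)=0$ by Proposition \ref{threeform}. As $TP\cong p^*TM\oplus(P\times\g)$, we get $8\pi^2p_1(P)_G=-\kappa(P)$. Theorem \ref{main} supplies some $(\V,J)$, and hence some $\W$.

By Lemma \ref{affine} and Propositions \ref{threeform} and \ref{rigid}, any two sheaves of CDOs on a manifold are locally isomorphic, and their automorphisms are the maps $e^\beta:u\mapsto u+\iota_{\pi u}\beta$ on weight one, with $d\beta=0$. So $\W'$ is obtained by regluing $\W$ along a \v Cech cocycle of closed $2$-forms $\beta_{ij}$. The automorphisms $e^{p^*\beta_{ij}}$ of $\V$ fix $J$ and commute with $G$. By the proof of Lemma \ref{reduce} they induce $e^{\beta_{ij}}$ on $\W$. Regluing $(\V,J)$ along them gives a pair that produces $\W'$.
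\end{proof}

{\it Remark.}
For frame bundles, \cite[Theorem 6.11]{C} also lists explicit representatives in weight one and for the conformal vector. We have not rederived those formulas.

\end{document}
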